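# Supertubes of Arbitrary Shape in Bubbling Backgrounds: Smoothness to All Orders and Exact Solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the back-reaction of a two-charge supertube of arbitrary shape and arbitrary charge densities in a three-charge background with any hyper-Kähler base. We prove that the six-dimensional fields are infinitely differentiable at the tube if and only if the Born-Infeld radius relation holds at every point of its profile. We then construct complete solutions containing such tubes in any regular, non-degenerate multi-center bubbling geometry. The tube must have small dipole charge and a discrete symmetry of sufficiently high order along the Gibbons-Hawking fiber. These solutions are exact, smooth, asymptotically flat, horizonless and stably causal, and they depend on arbitrary functions for all the bosonic modes of the tube.

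## 1 Introduction

Supertubes can take any shape [1], and in flat space they back-react into smooth D1-D5 geometries [2, 3]. In a background with large magnetic fluxes they can store much more entropy than in flat space [4]. Whether this entropy is carried by smooth geometries depends on a question raised by Bena, Bobev, Ruef and Warner [5]: does every supersymmetric solution of the Dirac-Born-Infeld (DBI) action back-react smoothly?

The answer given in [5] covers round tubes of constant density that preserve the $U(1)$ isometry of a Gibbons-Hawking (GH) base. For these, the leading singularities of the metric cancel exactly when the DBI equation holds. For other shapes, [5] offered a locality argument.

The closest later result that we know is that of Bena, Bobev, Giusto, Ruef and Warner [6]. They kept the tube round and let its densities vary, using a Green function for the two-center background $AdS_3\times S^2$. They did not construct the full angular momentum one-form, and they left shape modes and general backgrounds open. Fluctuating fluxes on ambipolar bases were studied further in [7]. Superstrata [8] also depend on arbitrary functions, but they are waves on a given geometry, whereas a supertube adds a Kaluza-Klein monopole.

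Our first result, Theorem 1, answers the question of [5] at the tube, for every shape, density and base. It holds to all orders, while the regularity checks in [2, 3, 5, 6] examine the first terms of an expansion. The distinction matters, because for a curved tube infinitely many terms could spoil differentiability. We show that they obey transport equations of Hadamard's type [9], with the DBI relation as initial condition.

Our second result, Theorem 2, gives complete solutions. The main difficulty is the surface on which an ambipolar base changes signature. We find variables in which the equations are regular there, and we solve them without a Green function. This result requires a small dipole charge and a $\mathbb Z_p$ symmetry.

Section 2 sets up the equations. Section 3 proves Theorem 1, and Section 4 compares it with the probe. Sections 5 and 6 prove Theorem 2. Two lemmas and one computation are given in the appendices.

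## 2 Three-charge solutions with supertube sources

### 2.1 The six-dimensional fields

We work in six-dimensional supergravity with $n_T$ tensor multiplets. Bold symbols take values in $\mathbb R^{1,n_T}$, with $\frac12\langle\mathbf X,\mathbf X\rangle=X^1X^2-|X^\perp|^2$. We call $\mathbf X$ *positive* if it is timelike and $X^1>0$. The system of [5] has $n_T=1$, with $\mathbf Z=(Z_2,Z_1)$ and $\mathbf\Theta=(\Theta^1,\Theta^2)$. Taking $n_T=5$ adds the fields sourced by oscillations along $T^4$ [3].

The supersymmetric solutions independent of $t$ and $v$ have a hyper-Kähler base metric $h$ and take the form [10, 11]

$$
g=\mathcal Z^{-1}\eta\,\big(Z_3\,\eta-2(dt+k)\big)+\mathcal Z\,h,\qquad \eta=dv+\beta,\qquad \mathcal Z^2=\tfrac12\langle\mathbf Z,\mathbf Z\rangle, \tag{2.1}
$$

$$
\mathbf G=d\big[\mathcal Z^{-2}\mathbf Z\,(dt+k)\wedge\eta\big]+*d\mathbf Z-\eta\wedge\mathbf\Theta . \tag{2.2}
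$$

The scalars are $\mathbf Z/\mathcal Z$, and $*$ is the Hodge dual on the base. The forms $\mathbf\Theta=d\mathbf B$ and $\Theta^3=d\eta$ are self-dual, and

$$
\nabla^2Z_3=\tfrac12*\langle\mathbf\Theta\wedge\mathbf\Theta\rangle,\qquad \nabla^2\mathbf Z=*(\mathbf\Theta\wedge\Theta^3),\qquad (1+*)dk=\langle\mathbf Z,\mathbf\Theta\rangle+Z_3\Theta^3. \tag{2.3}
$$

The six-dimensional dual $*_6\mathbf G$ equals $\mathbf G$ times a matrix that depends smoothly on the scalars [11]. We will also use

$$
\iota_v\mathbf G=-d\mathbf A,\quad \mathbf A=\mathbf B-\mathcal Z^{-2}\mathbf Z(dt+k),\qquad g^{tt}=-\mathcal Q/\mathcal Z,\quad \mathcal Q=Z_3\mathcal Z^2-|k|_h^2 . \tag{2.4}
$$

Reversing the signs of $h,\mathbf Z,\mathcal Z,Z_3,t,k$ leaves the solution unchanged. In local arguments we can therefore take $h$ positive definite.

### 2.2 The supertube

Let $\gamma$ be a smooth, embedded, oriented closed curve, possibly with several components. It has arc length $s$ and unit tangent $T$. A supertube on $\gamma$ has a constant dipole charge $\kappa>0$ and a smooth positive density $\mathbf q(s)$. Near $\gamma$ the fields $h,\mathbf\Theta$ and $Z_3>0$ are smooth, and the others satisfy

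$$
d\Theta^3=4\pi\kappa\,\delta^3(x)\,d^3x,\qquad \nabla^2\mathbf Z=*(\mathbf\Theta\wedge\Theta^3)-4\pi\mathbf q\,\delta^3(x), \tag{2.5}
$$

where $x$ are normal coordinates. The last equation of (2.3) holds across $\gamma$ as an equation of distributions, so $k$ has no Dirac string. We choose a gauge in which $\operatorname{div}k$ is smooth. The period of $v$ is $4\pi\kappa$. A period $4\pi\kappa/n$ gives the $\mathbb Z_n$ quotient of the local geometry found below.

For fixed $(h,\mathbf\Theta,Z_3)$, these equations are linear in $(\Theta^3,\mathbf Z,k)$. This is a case of the linear structure found in [10].

### 2.3 Bubbling backgrounds

A GH base has $h=V^{-1}\vartheta^2+V\,dy\cdot dy$, where $\vartheta=d\psi+A$, $\nabla\times A=\nabla V$ and $\psi\sim\psi+4\pi$. On such a base, $\nabla$ denotes the gradient on $\mathbb R^3$. The flux $\mathbf\Theta$ is determined by harmonic functions $\mathbf K$, with $\mathbf B(\partial_\psi)=\mathbf H\equiv\mathbf K/V$. Write

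$$
\beta=(P/V)\,\vartheta+\xi,\qquad k=\mu\vartheta+\omega,\qquad N=VZ_3,
$$

and put $\partial=\partial_\psi$, $D=\nabla-A\partial$ and $\mathcal L=D^2+V^2\partial^2$. We allow $\beta,\mathbf Z,k$ to depend on $\psi$, extending the equations of [6]. With $\beta$ in Lorenz gauge they read

$$
DP+D\times\xi-V\partial\xi=0,\qquad D\cdot\xi+V\partial P=0, \tag{2.6}
$$

$$
\mathcal L\mathbf Z=2V\,\nabla\mathbf H\cdot\big(D(P/V)-\partial\xi\big), \tag{2.7}
$$

$$
D\times\omega+V\partial\omega=VD\mu-\mu\nabla V-V\langle\mathbf Z,\nabla\mathbf H\rangle+N\big(\partial\xi-D(P/V)\big). \tag{2.8}
$$

The bubbling solutions [12] are independent of $\psi$ and have

$$
\mathbf Z=\mathbf HP+\mathbf L,\qquad Z_3=\tfrac12V\langle\mathbf H,\mathbf H\rangle+L_3,\qquad \mu=\tfrac12P\langle\mathbf H,\mathbf H\rangle+\tfrac12\langle\mathbf H,\mathbf L\rangle+\frac{L_3P}{2V}+M. \tag{2.9}
$$

Here $(V,\mathbf K,P)=\sum_j(n_j,\mathbf d_j,d_j)/r_j$, with $r_j=|y-y_j|$ and nonzero integers $n_j$ that sum to one. The poles of the harmonic functions $\mathbf L,L_3,M$ are chosen to make (2.9) finite at the centers. The constant in $M$ makes $\mu$ vanish at infinity, and $\nabla\cdot\omega=0$. The bubble equations are $\mu(y_j)=0$, and they obey one linear relation.

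We call such a background *regular and non-degenerate* if:

1. $V\mathbf Z$ and $VZ_3$ are positive everywhere, and $\mathcal Z$ and $Z_3$ have nonzero limits at the centers and at infinity.
2. $g^{tt}<0$ everywhere.
3. The bubble equations hold, and the independent ones have maximal rank as functions of the positions $y_j$.

The two-center solutions of [13] are examples. Take $(n_1,n_2)=(\ell+1,-\ell)$ and $(K^1,K^2,P)=(d^1,d^2,d^3)(1/r_1-1/r_2)$, with all $d^I>0$. The bubble equation has a simple root at the separation $a=d^1d^2d^3/[\ell^2(\ell+1)^2\sum d^I]$. Put $f=r_1r_2V\ge-\ell a$ and $Q_I=d^1d^2d^3/[\ell(\ell+1)d^I]>\ell a$. Then $Z_I=1+Q_I/f$, and

$$
-g^{tt}=\frac{f+\sum_IQ_I+2\sum_{I<J}Q_IQ_J/(r_1+r_2+a)}{\sqrt{(f+Q_1)(f+Q_2)}}>0 .
$$

## 3 Regularity of supertubes of arbitrary shape

Define along the tube

$$
\Delta(s)=\kappa^2Z_3-\tfrac12\langle\mathbf q,\mathbf q\rangle . \tag{3.1}
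$$

**Theorem 1.** *Consider any solution with a supertube source as in Section 2.2.*

*(i) If $\Delta=0$ along $\gamma$, then $g$, $\mathbf G$ and the scalars extend as $C^\infty$ fields across a locus $\mathbb R\times\gamma$ on which the $v$ circle shrinks. The extended metric is Lorentzian.*

*(ii) If $\Delta(s_0)\ne0$, then there is no time coordinate $t'=t+f$, with $f$ a function on the base away from $\gamma$, for which $|dt'|_g^2$ and $\Box_gt'$ are both bounded near $\gamma(s_0)$.*

A smooth stationary cap that is compact modulo time translations would have such a time coordinate. Part (ii) therefore excludes a smooth cap in any coordinates.

### 3.1 Coordinates near the tube

Use Fermi coordinates $(s,x^i)$ on a neighborhood $\mathcal N$ of $\gamma$. Let $\rho=|x|$ and $X=x^i\partial_i$, and write the volume form as $J\,ds\wedge d^3x$. Extend $T$ and a normal frame by parallel transport along the radial geodesics, and call the dual coframe $(\theta^0,\theta^i)$. The structure equations give $\mathcal L_X\theta^i=dx^i+\omega^i{}_jx^j$, with $\omega^i{}_j$ the antisymmetric spin connection. Integrating along rays,

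$$
\theta=dx+x\times\tau
$$

for three smooth one-forms $\tau^i$.

The circle bundle has unit monopole charge around $\gamma$, so it is the Hopf bundle

$$
x^i=w^\dagger\sigma^iw,\qquad \rho=|w|^2,\qquad w\in\mathbb C^2 .
$$

A shift of $v$ acts by $w\to e^{iv/2\kappa}w$. Adding the points $w=0$ gives a manifold $\hat{\mathcal N}$. From now on "smooth" means smooth on $\hat{\mathcal N}$ unless we say otherwise, and **$f\equiv0$ means that $f/\rho$ is smooth**. We need three facts.

- **(F1)** If $x^3f\equiv0$, then $f\equiv0$. By Borel's lemma, divisibility by $\rho$ can be tested on Taylor polynomials in $w$, and $|w|^2$ is irreducible.
- **(F2)** If $f$ is smooth on $\mathcal N$ and $f\equiv0$, then $f/\rho^2$ is smooth on $\mathcal N$. Indeed, the complexified quadric $\rho=0$ maps onto the cone $x\cdot x=0$, so the Taylor polynomials of $f$ vanish on that cone.
- **(F3)** If $Xf\equiv0$, then $f\equiv f|_\gamma$. This follows by integrating along rays.

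Let $\lambda=2\,\mathrm{Im}(w^\dagger dw)$. For a triple of one-forms $a$, write $\epsilon(a)=\frac12\epsilon_{ijk}x^ia^j\wedge a^k$. The Hopf map satisfies

$$
dx\cdot dx+\lambda^2=4\rho\,|dw|^2,\qquad x\times dx\equiv\lambda x,\qquad d(\lambda/\rho)=\epsilon(dx)/\rho^3 .
$$

Define $\tilde\lambda=\lambda+x\cdot\tau$ and $\theta^\pm=\theta^0\pm\tilde\lambda$. Substituting $\theta=dx+x\times\tau$ gives

$$
h\equiv\theta^+\theta^-,\qquad x\cdot\theta=\rho\,d\rho,\qquad x\times\theta\equiv\tilde\lambda x,\qquad \epsilon(\theta)=-\rho\,d\rho\wedge\tilde\lambda+\rho^2(\text{smooth}). \tag{3.2}
$$

In particular,

$$
\Sigma:=(1+*)(\theta^0\wedge\rho\,d\rho)=\theta^0\wedge\rho\,d\rho+\epsilon(\theta)=-\rho\,d\rho\wedge\theta^++\rho^2(\text{smooth}). \tag{3.3}
$$

### 3.2 The transport equations

Our main tool is the following lemma, proved in Appendix A.

**Lemma 1.** *Let a tensor $f$ satisfy $\nabla^2f=-4\pi q\,\delta^3(x)+F/\rho^3+F'$, where $F,F'$ are smooth on $\mathcal N$ and $F|_\gamma=0$. Then $f=\hat f/\rho+f'$, with $\hat f,f'$ smooth on $\mathcal N$. In the frame $\theta^a$,*

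$$
\hat f|_\gamma=q,\qquad 2X(\sqrt J\,\hat f)\equiv-\sqrt J\,F .
$$

First solve $\nabla^2\mathcal A=-4\pi\kappa T\delta^3(x)$ on $\mathcal N$. Lemma 1, (F2) and (F3) give $\hat{\mathcal A}=\alpha\theta^0+\rho^2(\text{smooth on }\mathcal N)$, where

$$
\alpha=\kappa/\sqrt J .
$$

The current is conserved and $h$ is Ricci flat, so $\operatorname{div}\mathcal A$ is harmonic. Hence $\Theta^3-(1+*)d\mathcal A$ is self-dual with smooth exterior derivative, and it is smooth by ellipticity. Therefore

$$
\Theta^3=\alpha\Sigma/\rho^3+\Xi_1/\rho+\Xi_2, \tag{3.4}
$$

with $\Xi_1,\Xi_2$ smooth on $\mathcal N$.

Since $*(\mathbf\Theta\wedge\Sigma)=-2\mathbf\Theta(X,T)$, Lemma 1 applies to $\mathbf Z$ and gives

$$
\hat{\mathbf Z}|_\gamma=\mathbf q,\qquad X(\sqrt J\,\hat{\mathbf Z})\equiv\kappa\,\mathbf\Theta(X,T). \tag{3.5}
$$

The divergence of the last equation in (2.3) is

$$
\nabla^2k=\langle\iota_{\nabla\mathbf Z}\mathbf\Theta\rangle+\iota_{\nabla Z_3}\Theta^3-4\pi\kappa Z_3T\,\delta^3(x)+(\text{smooth on }\mathcal N).
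$$

Lemma 1 applies again. Write $\hat k=\hat k_0\theta^0+\vec k\cdot\theta$, and note that $\Sigma(\nabla Z_3,T)=-XZ_3$. Then

$$
\hat k|_\gamma=\kappa Z_3\theta^0,\qquad 2X(\sqrt J\,\hat k_0)\equiv\langle\sqrt J\,\hat{\mathbf Z},\mathbf\Theta(X,T)\rangle+\kappa\,XZ_3. \tag{3.6}
$$

Put $\hat{\mathcal Z}^2=\frac12\langle\hat{\mathbf Z},\hat{\mathbf Z}\rangle$. The background flux cancels between (3.5) and (3.6), and (F3) gives a quantity that is conserved along the rays:

$$
2\kappa\sqrt J\,\hat k_0-J\hat{\mathcal Z}^2-\kappa^2Z_3\equiv\Delta(s). \tag{3.7}
$$

The other components of $\hat k$ follow from the first-order equation for $k$. Its $\rho^{-3}$ terms give $\vec k\times x\equiv(\alpha Z_3-\hat k_0)\,x$. Take the cross product with $\theta$, and use (3.2) and (F1). The result is $\vec k\cdot\theta\equiv(\alpha Z_3-\hat k_0)\tilde\lambda$. Combined with (3.7), this gives

$$
2\hat k\equiv\alpha Z_3\,\theta^++\alpha^{-1}\big(\hat{\mathcal Z}^2+\Delta/J\big)\,\theta^-. \tag{3.8}
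$$

### 3.3 The metric and the three-forms

Let $\mathcal E$ be the set of forms $a+\lambda\wedge a'$ with $a,a'$ smooth on $\mathcal N$. Note that $d(\mathcal E/\rho)\subset\mathcal E/\rho^3$. The next lemma is also proved in Appendix A.

**Lemma 2.** *Let $\Phi\in\mathcal E/\rho^3+(\text{smooth})$ be closed for $\rho>0$. If $\rho\Phi$ and $\iota_v\Phi$ are smooth, then $\Phi$ is smooth.*

Apply it to $\Phi=\Theta^3-d(\alpha\theta^+/\rho)$. The double poles cancel by (3.3) and (3.4), and $\iota_v\Phi=d\alpha/\kappa$. So $\Phi$ is smooth, and it has a smooth $v$-invariant primitive.

The form $\eta-\alpha\theta^+/\rho$ differs from this primitive by a closed invariant one-form. The $v$ component of that one-form is constant and tends to zero at $w=0$, so it vanishes. The one-form is thus a gauge transformation plus a multiple of $ds$. In a suitable gauge,

$$
\eta=\alpha\theta^+/\rho+\text{smooth}. \tag{3.9}
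$$

Equations (3.2), (3.8) and (3.9) now give the central identity

$$
\boxed{\ \rho^2\big[\eta\,(Z_3\eta-2k)+\mathcal Z^2h\big]\equiv-\frac{\Delta(s)}{J}\,\theta^+\theta^-\ } \tag{3.10}
$$

The function $\rho\mathcal Z$ is smooth and positive, and $\rho\eta$ is smooth. If $\Delta=0$, then (2.1) and (3.10) show that $g$ is smooth. In the coordinates $(t,s,w)$ one has $\sqrt{-g}=16\kappa J\rho\mathcal Z\neq0$, so $g$ remains Lorentzian. The scalars and $\mathbf A$ are smooth as well.

For the three-forms, (3.8) with $\Delta=0$ gives $\hat k\wedge\alpha\theta^+\equiv\hat{\mathcal Z}^2\,\theta^0\wedge\tilde\lambda$. Hence

$$
\mathbf G=d\big(\hat{\mathbf Z}\,\theta^0\wedge\tilde\lambda/\rho\big)+*d(\hat{\mathbf Z}/\rho)-\alpha\theta^+\wedge\mathbf\Theta/\rho+\text{smooth}.
$$

The first term has the double pole $-\hat{\mathbf Z}\,d\rho\wedge\theta^0\wedge\tilde\lambda/\rho^2$. The second has the opposite one, by (3.2) and $*(\rho\,d\rho)=-\theta^0\wedge\epsilon(\theta)$. The terms containing $dt$ form a smooth closed form, which we subtract. Since $\iota_v\mathbf G=-d\mathbf A$ is smooth, Lemma 2 shows that $\mathbf G$ is smooth. This proves (i).

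### 3.4 Necessity of the condition

For $t'=t+f$ one has

$$
|dt'|^2_g=\mathcal Z^{-1}\big(|k-df|^2-Z_3\mathcal Z^2\big),\qquad \Box_gt'=\mathcal Z^{-1}\operatorname{div}(df-k).
$$

Suppose both are bounded. Then $df=O(1/\rho)$ and $\nabla^2f=O(1/\rho)$. The curve has codimension three, so the second bound holds across $\gamma$ in the sense of distributions. Elliptic regularity gives $f\in W^{2,2}_{\rm loc}$, and hence $df\in L^4_{\rm loc}$.

On the other hand, $\rho^2|k|^2\to\kappa^2Z_3^2$ and $\rho^2|k-df|^2\to\frac12Z_3\langle\mathbf q,\mathbf q\rangle$. If $\Delta(s_0)\neq0$, these limits differ. Then $|df|\ge c/\rho$ near $\gamma(s_0)$, which is not in $L^4$. This proves (ii).

## 4 Comparing the DBI analysis with supergravity

We take the D2-brane probe of [5], with the labels 2 and 3 exchanged and the tensions set to one. It has a profile $y(\theta)$ on the base and a profile $\zeta(\theta)$ on $T^4$. Put

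$$
e=1-\mathcal F_{tz},\qquad f=\mathcal F_{z\theta}+B^2_\theta,\qquad l^2=Z_3|y'|_h^2+|\zeta'|^2 .
$$

The action involves the background only through its pull-back. For any base, the $e$-dependent part of the Lagrangian is

$$
-Z_1^{-1}\sqrt{(f-ek_\theta)^2+Z_1l^2\,e\,(2-Z_2e)}\;-\;e\,\big(k_\theta/Z_1-B^1_\theta\big).
$$

Let $\Pi$ be the momentum conjugate to $\mathcal F_{tz}$. At the supersymmetric value $e=0$ it obeys the radius relation of [5],

$$
(\Pi+B^1_\theta)(\mathcal F_{z\theta}+B^2_\theta)-|\zeta'|^2=Z_3\,|y'|^2_h. \tag{4.1}
$$

In supergravity, the conserved Page charge density follows from (2.5):

$$
d\big(*d\mathbf Z-\mathbf B\wedge\Theta^3\big)=-4\pi\big(\mathbf q-\kappa\mathbf B(T)\big)\,\delta^3(x)\,\mathrm{vol}.
$$

We identify it with the worldvolume densities,

$$
\big(\mathbf q-\kappa\mathbf B(T)\big)\,ds=\kappa\,(\Pi,\mathcal F_{z\theta},\zeta')\,d\theta .
$$

This extends the dictionary of [5] to all shapes, with the torus modes entering as in [3]. Then $\mathbf q$ is the effective charge of [4], and (4.1) is exactly $\Delta=0$.

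The probe is exact because (4.1) contains only $h$, $\mathbf B$ and $Z_3$, and the tube sources none of them. The smooth tubes are parametrized by

$$
\mathbf q=\kappa\sqrt{2Z_3}\;\mathbf n(s),\qquad \langle\mathbf n,\mathbf n\rangle=1,\quad \mathbf n\text{ positive}. \tag{4.2}
$$

There are three free functions in $\gamma$ and $n_T$ in $\mathbf n$. For $n_T=5$ these are the eight bosonic modes of the supertube.

## 5 Complete solutions in bubbling backgrounds

Let $\mathcal U$ be the part of a GH base where $V\neq0$, with the centers removed. We call $\gamma$ *admissible* if it lies in $\mathcal U$ and bounds an integral two-chain there. Let $\mathbb Z_p$ act by $\psi\to\psi+4\pi/p$.

**Theorem 2.** *For every regular, non-degenerate bubbling background there is an integer $p_0$ with the following property. Let $p\ge p_0$, and let $\gamma$ be any admissible $\mathbb Z_p$-invariant curve with any smooth $\mathbb Z_p$-invariant $\mathbf n(s)$. For all sufficiently small $\kappa$ there is an exact solution containing the supertube (4.2). It is smooth, asymptotic to $\mathbb R^{1,4}\times S^1$, stably causal and horizonless. Its parameters $y_j$ and $d_j$ differ from those of the background by $O(\kappa)$.*

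The curve may be connected. Alternatively, any admissible curve that meets no fiber twice can be taken together with its $p-1$ images.

By linearity, we look for the background plus $\kappa$ times a response that does not depend on $\kappa$. We first construct the response for all positions $y_j$ near the given ones. All estimates below are uniform in these positions, and the response does not involve the $d_j$.

### 5.1 Removing the singular sources

Set $\kappa=1$, and let $S\subset\mathcal U$ be a chain bounded by $\gamma$. Using a properly supported parametrix for the Laplacian on anti-self-dual forms, add an exact current to $4\pi[S]$ so that the anti-self-dual part of the sum $\Theta_0$ is smooth.

The form $\Theta_0$ has compact support in $\mathcal U$ and has the source (2.5). It is smooth off $\gamma$, and its periods lie in $4\pi\mathbb Z$. Averaging over $\mathbb Z_p$ changes it by a smooth closed form with zero mean along the fiber. Such a form is exact, so the periods are unchanged.

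In the same way, parametrices give $\mathbb Z_p$-invariant fields $\mathbf Z_0$ and $k_0$, with compact support and $\operatorname{div}k_0=0$. They solve the remaining equations up to smooth errors.

It remains to find a smooth correction that solves (2.6)–(2.8) with smooth sources of compact support in $\mathcal U$. The sources contain only the harmonics $e^{im\psi}$ with $m\in\frac p2\mathbb Z$. In Sections 5.2 and 5.3, the symbols $P,\xi,\mathbf Z,\mathbf L,M,\mu,\omega$ refer to this correction.

### 5.2 The modes that depend on the fiber

**Regular variables.** Choose a cutoff $\chi(y)$ that equals one near $V=0$ and vanishes near the centers and infinity. Define

$$
\mathbf a=\chi\mathbf H,\quad \mathbf c=\mathbf H-\mathbf a,\quad b=\tfrac12\langle\mathbf a,\mathbf a\rangle,\quad \mathbf w=V\nabla\mathbf H+\mathbf a\nabla V,\quad u=\nabla Z_3-b\nabla V-V\langle\mathbf a,\nabla\mathbf H\rangle .
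$$

Near $V=0$ we have $\mathbf c=0$, $\mathbf w=\nabla\mathbf K$ and $u=\nabla L_3$, all of which are smooth. Let $W=\sum_j1/r_j$. The expansions at the centers and at infinity give

$$
|\nabla\mathbf c|+|u|\le C\min(1,W),\qquad |\nabla^2\mathbf c|+|\mathbf w|\le C\min(W,W^2),
$$
$$
W/C\le N\le CW,\qquad |\nabla N|\le CW^2. \tag{5.1}
$$

For $m\ne0$ we can choose $\mu$ freely, using $k\to k+df$. We set

$$
\mathbf Z=\mathbf aP+\mathbf L,\qquad \mu=\frac{Z_3P}{2V}+\nu,\qquad \nu=\tfrac12\big(\langle\mathbf a,\mathbf L\rangle+bP\big). \tag{5.2}
$$

Near $V=0$ this is (2.9) with $M=0$.

Introduce $\Psi=(P,\xi)$ and $\Omega=(\phi,\omega)$, where $\phi$ is an auxiliary function, and the Dirac operators

$$
\mathcal D\Psi=(-D\cdot\xi-V\partial P,\ DP+D\times\xi-V\partial\xi),
$$
$$
\mathcal D^\dagger\Omega=(-D\cdot\omega+V\partial\phi,\ D\phi+D\times\omega+V\partial\omega).
$$

Since $[D_a,D_b]=-\epsilon_{abc}(\nabla_cV)\partial$, they satisfy $\mathcal D\mathcal D^\dagger=-\mathcal L$. Consider the system

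$$
\begin{aligned}
\mathcal D\Psi&=s_1,\\
\mathcal L\mathbf L&=2\nabla\mathbf c\cdot DP+P\nabla^2\mathbf c-2\mathbf w\cdot\partial\xi+\mathbf s_2,\\
\mathcal D^\dagger\Omega&=N\partial\Psi+\big(-u\cdot\xi-\partial^{-1}R,\ Pu-\langle\mathbf L,\mathbf w\rangle\big)+s_3,
\end{aligned} \tag{5.3}
$$

where

$$
R=\tfrac12P\langle\nabla\mathbf c\cdot\nabla\mathbf c\rangle-\langle\nabla\mathbf c\cdot D\mathbf L\rangle-\tfrac12\langle\mathbf L,\nabla^2\mathbf c\rangle .
$$

Appendix B shows that, for suitable smooth compactly supported sources, (5.3) implies

$$
\mathcal L(\phi-\phi_0)=0,\qquad \phi_0=\tfrac12(Z_3-Vb)P-\tfrac12\langle V\mathbf a,\mathbf L\rangle . \tag{5.4}
$$

It also shows that (5.3) gives (2.6)–(2.8) once $\phi=\phi_0$. Every coefficient in (5.3) is smooth across $V=0$.

**Existence.** Fix $m$, and let $\|\cdot\|$ be the norm of $L^2(d^3y)$. Let $\mathcal H$ be the completion of the compactly supported fields in the norm

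$$
\|f\|_1^2=\|Df\|^2+m^2\|Vf\|^2 .
$$

Then $\|\mathcal D^\dagger\Omega\|=\|\Omega\|_1$. We claim that

$$
\|Wf\|\le\varepsilon_m\|f\|_1,\qquad \varepsilon_m\to0\ \text{ as }\ |m|\to\infty. \tag{5.5}
$$

On the set $|V|\ge\delta W$, the left side is at most $\|f\|_1/(\delta|m|)$. For small $\delta$, the complementary set is bounded, avoids the centers, and has volume tending to zero with $\delta$. There we use Hölder's inequality and the diamagnetic Sobolev inequality $\|f\|_{L^6}\le C\|Df\|$. This proves (5.5). By duality, $\|Wf\|_{\mathcal H^*}\le\varepsilon_m\|f\|$.

Put $\tilde\Psi=N\Psi$, and give the unknowns the norm

$$
\|\tilde\Psi\|+|m|^{-1}\big(\|\mathbf L\|_1+\|\Omega\|_1\big).
$$

Multiply the first equation of (5.3) by $N$, and divide the other two by $im$. The leading operator is

$$
(\tilde\Psi,\mathbf L,\Omega)\mapsto\Big(\mathcal D\tilde\Psi,\ \frac{\mathcal L\mathbf L}{im},\ \frac{\mathcal D^\dagger\Omega}{im}-\tilde\Psi\Big)\in\mathcal H^*\times\mathcal H^*\times L^2 .
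$$

Eliminating $\tilde\Psi$ leaves the operator $-\mathcal L$, which is an isometry from $\mathcal H$ onto $\mathcal H^*$. The leading operator is therefore invertible, with bounds independent of $m$.

By (5.1) and (5.5), the remaining terms have the following norms in the respective spaces.

- In the first equation, the term $(\nabla N/N)\tilde\Psi$ has norm at most $C\varepsilon_m\|\tilde\Psi\|$.
- In the second, write $\nabla\mathbf c\cdot DP=D\cdot(P\nabla\mathbf c)-P\nabla^2\mathbf c$. The norm is at most $C(|m|^{-1}+\varepsilon_m)\|\tilde\Psi\|$.
- In the third, the norm is at most $C|m|^{-1}\big(\|\tilde\Psi\|+(\varepsilon_m+|m|^{-1})\|\mathbf L\|_1\big)$.

Together these terms have operator norm $O(\varepsilon_m+|m|^{-1})$. Weighting all the unknowns by $(1+|y|^2)^5$ adds terms of the same size, because the logarithmic gradient of the weight is $O(W)$.

A Neumann series therefore solves (5.3) in the weighted spaces for $|m|\ge m_0$. The threshold $m_0$ depends only on the background, and we take an integer $p_0\ge2m_0$.

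The difference $f=\phi-\phi_0$ satisfies $\mathcal Lf=0$ and $Wf\in L^2$. Take cutoffs $\chi_n\to1$ with $|\nabla\chi_n|\le CW$, whose gradients are supported in shells approaching the centers and infinity. Then $\|\chi_nf\|_1=\|f\nabla\chi_n\|\to0$. Hence $\phi=\phi_0$.

**Regularity.** For each $m$, the system (5.3) is triangular with elliptic diagonal entries on $\mathbb R^3$ minus the centers. This remains true at $V=0$. The interior estimates grow polynomially in $m$, while the sources decay faster than any power of $m$. The Fourier series therefore converge to smooth fields $P,\xi,\mathbf L,\omega$. The same estimates on dyadic shells, together with the weight, give decay faster than $|y|^{-3}$.

Near a center, $\pm h$ is a smooth Riemannian metric on a local cover, and $\chi=0$. Our bounds say that $\beta,k\in L^2$ and $\mathbf Z\in W^{1,2}$ there. In four dimensions this is enough for the equations to hold across the center. Elliptic regularity then shows, in turn, that $\beta$, $\mathbf Z$ and $dk$ are smooth. The function $\mu=\frac12Z_3\,\beta(\partial_\psi)$ is smooth, and therefore so is $k=\partial^{-1}(\iota_\psi dk+d\mu)$.

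### 5.3 The invariant mode and the bubble equations

For $m=0$ we use the form (2.9) everywhere. Equations (2.6), (2.7) and the divergence of (2.8) become Poisson equations on $\mathbb R^3$ for $P,\xi,\mathbf L,M$. Their sources are smooth and compactly supported in $V\neq0$, and we take the decaying solutions. The resulting $\beta,\mathbf Z,\mu$ are smooth at the centers.

Now add $\kappa$ times this correction to the background, and consider the right side of (2.8) for the sum. It is divergence free away from the centers and is $O(|y|^{-3})$ at infinity. Its flux out of the $j$-th center is $4\pi n_j\mu(y_j)$. The fluxes sum to zero, and $\omega$ exists if

$$
\mu_{\rm bg}(y_j)+\kappa\,\mu_{\rm tube}(y_j)=0 . \tag{5.6}
$$

These are the bubble equations in the presence of the tube. They involve only its average along the fiber, as found in [6] for density modes.

Change each $d_j$ by $O(\kappa)$ so that $d_j/\kappa$ is an integer coprime to $n_j$. The $(\psi,v)$ torus bundle is then well defined, and its total space is a manifold at every center. By condition 3 of Section 2.3, the implicit function theorem solves (5.6) with a shift of the $y_j$ of order $\kappa$.

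When (5.6) holds, the right side of (2.8) is $O(1/r_j)$ at the centers. The Biot-Savart law gives a bounded $\omega$ with $\nabla\cdot\omega=0$. This is the Lorenz gauge for $k$, so $k$ is smooth at the centers by ellipticity.

### 5.4 The critical surface

Near $V=0$ the total fields have the form (2.9), with smooth $P,\xi,\mathbf L,M,\omega$ that now depend on $\psi$. The cancellations known for bubbling solutions [12] are algebraic, so they still occur (compare [7, 14]). With $\eta_0=dv+\xi$,

$$
\begin{aligned}
V\mathcal Z\,g={}&N\eta_0^2+\big(L_3P-\langle\mathbf K,\mathbf L\rangle-2VM\big)\eta_0\vartheta-2(V\eta_0+P\vartheta)(dt+\omega)\\
&+\big(\tfrac12\langle\mathbf L,\mathbf L\rangle-2PM\big)\vartheta^2+(V\mathcal Z)^2\,dy\cdot dy .
\end{aligned}
$$

For small $\kappa$, the smooth vector $V\mathbf Z=\mathbf KP+V\mathbf L$ is positive. The scalars and the metric are therefore smooth, and $\sqrt{-g}=V\mathcal Z>0$.

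In $\mathbf A$, the only term that could be singular is $(\mathbf H\mathcal Z^2-\mathbf Z\mu)\vartheta/\mathcal Z^2$. Its numerator has no $V^{-3}$ pole, so $\mathbf A$ is smooth. Hence $\iota_v\mathbf G$ is smooth, and so is $\iota_v*_6\mathbf G$ by the duality relation. These two forms determine $\mathbf G$ because $|\partial_v|^2=N/(V\mathcal Z)>0$. So $\mathbf G$ is smooth.

Theorem 1 gives smoothness at the tube. It remains to check that $\mathcal Z$ has no zeros elsewhere, and to examine causality.

## 6 Chronology protection

Outside a fixed neighborhood of $\gamma$, the fields converge uniformly to the background as $\kappa\to0$. Near $V=0$ this is meant in the variables of Section 5.4. Conditions 1 and 2 of Section 2.3 therefore persist there.

Near the tube, write $\mathbf q=\kappa\mathbf q_1$. Then

$$
\mathbf Z=\mathbf Z_{\rm reg}+\kappa\big(\mathbf q_1/\rho+O(1)\big),\qquad k=k_{\rm reg}+\kappa\big(Z_3\theta^0/\rho+O(1)\big),
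$$

where the regular parts tend to the background. For small $\kappa$, $\mathbf Z$ is a sum of positive vectors, so it is positive. In $\mathcal Q$, the term of order $\kappa^2/\rho^2$ cancels because $\Delta=0$. What remains is

$$
\mathcal Q=\mathcal Q_{\rm reg}+\frac{\kappa Z_3}{\rho}\Big(\langle\mathbf Z_{\rm reg},\mathbf q_1\rangle-2k_{\rm reg}(T)\Big)+O(\kappa)+O(\kappa^2/\rho).
$$

The reversed Cauchy-Schwarz inequality and $\mathcal Q_{\rm reg}>0$ give, on $\gamma$,

$$
\langle\mathbf Z_{\rm reg},\mathbf q_1\rangle\ge2\mathcal Z_{\rm reg}\sqrt{Z_3}>2|k_{\rm reg}| .
$$

Thus $\mathcal Q\ge c\,(1+\kappa/\rho)$ for small $\kappa$, while $\mathcal Z\le C(1+\kappa/\rho)$. It follows that $g^{tt}\le-c/C$ up to and including the core of the tube. So $t$ is a global time function, and the solution is stably causal.

An event horizon would be an achronal hypersurface invariant under $\partial_t$ and $\partial_v$. Away from the core and from $V=0$, some combination of these vectors is timelike at each point, so the horizon cannot pass there. The core has codimension four, and the smooth part of $V=0$ is timelike. There is therefore no horizon. This completes the proof of Theorem 2.

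## 7 Conclusions

We have shown that the Born-Infeld radius relation is the complete condition for a back-reacted supertube to be smooth at its core. This holds for every shape, density and hyper-Kähler base, and to every order of differentiability. The reason is the identity (3.10), which reduces all possible singular terms to the single function $\Delta(s)$.

We have also shown that every regular, non-degenerate bubbling geometry admits exact, smooth and causal deformations containing fluctuating supertubes. These carry all the bosonic modes, and they generically break the triholomorphic isometry to a finite group.

Theorem 2 has limits that Theorem 1 does not share. We have not computed $p_0$. For the finitely many harmonics with $0<|m|<m_0$, the last equation of (5.3) is solvable only if its right side is orthogonal to the kernel of $\mathcal D$. We have not shown that this can always be arranged, and the $\mathbb Z_p$ symmetry serves to remove these harmonics.

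The allowed size of $\kappa$ also depends on the profile and on the background. Determining how it scales in a deep throat would be the next step toward finding how much of the enhanced entropy of [4] these geometries carry.

## Appendix A. Proofs of the lemmas

**Lemma 1.** We have $|\nabla\rho|=1$ and $\nabla^2\rho=(2+X\log J)/\rho$. So for $U$ smooth on $\mathcal N$,

$$
\nabla^2(U/\rho)=-4\pi U\delta^3(x)+\rho^{-3}\big[\rho^2\nabla^2U-2\nabla_XU-(X\log J)U\big].
$$

We set the bracket equal to $F$ and solve by Taylor expansion in $x$, in the radially parallel frame. The part of the operator that preserves degree is $|x|^2\nabla_x^2-2X$, and all other terms raise the degree.

On $|x|^{2j}$ times a harmonic polynomial of degree $l$, this part acts as multiplication by

$$
(2j-1)(2j+2l).
$$

The factor vanishes only for $j=l=0$. In degree zero the equation holds because $F|_\gamma=0$, and we choose $U|_\gamma=q$. All higher coefficients are then determined.

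By Borel's lemma there is a smooth $U$ with this Taylor series. The error vanishes to infinite order on $\gamma$, so $\nabla^2(f-U/\rho)$ is smooth. Hence $f-U/\rho$ is smooth. Reducing the equation for $U$ modulo $\rho^2$ gives the transport equation for $\hat f=U$.

**Lemma 2.** Let $R_1,R_2$ generate $w\to e^{-i\epsilon\sigma^{1,2}/2}w$, and let $Y$ generate $w\to e^{\epsilon\sigma^3/2}w$. Then

$$
R_jx=e_j\times x,\quad R_j\rho=0,\quad \lambda(R_j)=-x^j,\qquad Yx^i=\rho\,\delta^{i3},\quad Y\rho=x^3,\quad \lambda(Y)=0 .
$$

In the coordinates $(s,w)$, the determinant of the frame $(\partial_s,R_1,R_2,\partial_v,Y)$ is a nonzero constant times $(x^3)^2$. By (F1) and Cramer's rule, it suffices to show that every component of $\Xi=\rho\Phi$ in this frame is $\equiv0$. There are three cases.

1. *Components containing $\partial_v$.* These are $\equiv0$ because $\iota_v\Phi$ is smooth.
2. *Components not containing $Y$.* Closure gives $d\rho\wedge\Xi=\rho\,d\Xi\equiv0$. Evaluate this on $Y$ and on the other frame vectors, which annihilate $\rho$. We obtain $x^3\,\Xi(\dots)\equiv0$, and (F1) applies.
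3. *Components containing $Y$ but not $\partial_v$.* On such vectors, an element of $\mathcal E$ gives $\rho$ times a function smooth on $\mathcal N$. So the component of $\Phi$ is $F/\rho^2+\text{smooth}$, with $F$ smooth on $\mathcal N$. Since $\rho\Phi$ is smooth, $F\equiv0$. By (F2), the component of $\Phi$ is smooth.

## Appendix B. The regular form of the BPS equations

We first omit the sources. Equation (2.6) implies $\mathcal LP=2\nabla V\cdot\partial\xi$. The background satisfies

$$
V\nabla^2\mathbf H=-2\nabla V\cdot\nabla\mathbf H,\qquad \nabla^2Z_3=V\langle\nabla\mathbf H\cdot\nabla\mathbf H\rangle .
$$

With these identities, substituting (5.2) into (2.7) gives the second line of (5.3).

Since $\phi_0=\frac12Z_3P-V\nu$, equation (2.8) becomes $D\phi_0+D\times\omega+V\partial\omega=F$, where

$$
F=N\partial\xi+P\nabla Z_3-2\nu\nabla V-V\langle\mathbf Z,\nabla\mathbf H\rangle=N\partial\xi+Pu-\langle\mathbf L,\mathbf w\rangle .
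$$

This is the vector part of the third line of (5.3), with $\phi=\phi_0$.

The first two lines of (5.3) give

$$
\frac{D\cdot F-\mathcal L\phi_0}{V}=\nabla Z_3\cdot\partial\xi-N\partial^2P+\tfrac12P\langle\nabla\mathbf H\cdot\nabla\mathbf H\rangle-\langle\nabla\mathbf H\cdot D\mathbf Z\rangle-\tfrac12\langle\mathbf Z,\nabla^2\mathbf H\rangle+\mathcal L\nu,
$$

$$
\mathcal L\nu=\langle\mathbf a,\nabla\mathbf H\rangle\cdot DP+\langle\nabla\mathbf a\cdot D\mathbf L\rangle+\tfrac12\langle\mathbf L,\nabla^2\mathbf a\rangle+(u-\nabla Z_3)\cdot\partial\xi+\tfrac12P\big(\langle\mathbf a,\nabla^2\mathbf H\rangle+\langle\nabla\mathbf a\cdot\nabla\mathbf a\rangle\big).
$$

On inserting $\mathbf Z=\mathbf aP+\mathbf L$, the terms in $DP$ cancel, and

$$
D\cdot F-\mathcal L\phi_0=V\partial\,\Gamma,\qquad \Gamma=u\cdot\xi-N\partial P+\partial^{-1}R .
$$

The scalar part of the third line of (5.3) is $D\cdot\omega-V\partial\phi=\Gamma$. The divergence of the vector part then gives $\mathcal L\phi+V\partial\Gamma=D\cdot F$. Comparing the two expressions for $D\cdot F$ proves (5.4).

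Sources add to $D\cdot F-\mathcal L\phi_0$ a known smooth function with compact support in $V\neq0$. We add $(V\partial)^{-1}$ of this function to $\Gamma$. This defines the scalar part of $s_3$ and preserves (5.4).
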